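# One boundary measurement determines a fractional Schrödinger potential in a generic domain, but not in an analytic one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that a potential $q\in C_c^\infty(\Omega)$ in $((-\Delta)^a+q)u=0$ is determined by the responses $u/d^a$, on an open piece of $\partial\Omega$, to all exterior inputs supported in an open set. We prove that one input suffices, and need not be known, if that piece is smooth and nowhere analytic. This holds for a generic smooth domain. The same hypothesis gives global uniqueness from purely local boundary data. If $\partial\Omega$ is analytic, we prove that no single input suffices. For every $C^{1,1}$ domain, we show that the responses to all inputs at one boundary point determine a bounded potential and the domain.

## 1. Introduction

Let $n\ge2$, $0<a<1$ and $P=(-\Delta)^a$. Let $\Omega\subset\mathbb R^n$ be a bounded domain of class at least $C^{1,1}$. Write $\nu$ for the inner unit normal and $d$ for the signed distance to $\partial\Omega$, positive in $\Omega$. Let $\widetilde H^a(\Omega)$ be the space of functions in $H^a(\mathbb R^n)$ vanishing outside $\Omega$. Potentials and inputs are real-valued.

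Call $q\in L^\infty(\Omega)$ *admissible* if $(P+q)w=0$ in $\Omega$ has no nonzero solution $w\in\widetilde H^a(\Omega)$. Let $W$ be a nonempty open set with $\overline W\cap\overline\Omega=\emptyset$. For admissible $q$ and $f\in C_c^\infty(W)$ there is a unique $u=u_{q,f}$ with
$$(P+q)u=0\ \text{ in }\Omega,\qquad u-f\in\widetilde H^a(\Omega).$$
Its *boundary response* is the continuous function $\mathcal A_qf=(u/d^a)|_{\partial\Omega}$.

### Previous results

Ghosh [Gh, Theorem 1.1] proved the following. If $\Omega$ is smooth and $\Sigma\subset\partial\Omega$ is open and nonempty, then the functions $\mathcal A_qf|_\Sigma$, for **all** $f\in C_c^\infty(W)$, determine an admissible $q\in C_c^\infty(\Omega)$. I know of no stronger result for these data.

More is known when one observes $Pu$ in the exterior, as in [GSU].

- Ghosh, Rüland, Salo and Uhlmann [GRSU] use one input and observe on an exterior open set, which has dimension $n$.
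- Harrach and Lin [HL] use all inputs and observe at one exterior point.

Both results cover continuous potentials, and bounded potentials if $a\ge1/4$.

With sources and measurements both on the boundary, Gimperlein and Goffeng [GG] obtained boundary determination for a related problem, concerning fractional powers of Schrödinger operators.

### New results

The first theorem contains Ghosh's theorem and holds in every $C^{1,1}$ domain.

**Theorem 1 (one boundary point).** For $j=1,2$, let $\Omega_j$ be a bounded $C^{1,1}$ domain with $\overline{\Omega_j}\cap\overline W=\emptyset$, let $p_j\in\partial\Omega_j$, and let $q_j\in L^\infty(\Omega_j)$ be admissible. If
$$\mathcal A_{q_1}f(p_1)=\mathcal A_{q_2}f(p_2)\qquad\text{for all }f\in C_c^\infty(W),$$
then $\Omega_1=\Omega_2$, $p_1=p_2$ and $q_1=q_2$.

The main results concern a single input. A nonempty open set $\Sigma\subset\partial\Omega$ is *nowhere analytic* if no nonempty open subset of it is a real analytic hypersurface.

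**Theorem 2 (one measurement).** Let $\Omega$ be $C^\infty$ and let $\Sigma\subset\partial\Omega$ be nowhere analytic. Let $q_1,q_2\in L^\infty(\Omega)$ be admissible, and suppose both vanish near some common point of $\Sigma$. If $f_1,f_2\in C_c^\infty(W)$, $f_1\ne0$, and
$$\mathcal A_{q_1}f_1=\mathcal A_{q_2}f_2\quad\text{on }\Sigma,$$
then $q_1=q_2$ and $f_1=f_2$.

Thus one function of $n-1$ variables determines two functions of $n$ variables.

The geometric hypothesis is generic. A smooth boundary is the normal graph of a smooth function over a nearby analytic hypersurface, and it is analytic exactly where that function is. Nowhere analytic functions are residual in $C^\infty$, by the classical Baire argument [Mo]. So for a generic smooth domain, Theorem 2 applies to every $\Sigma$ and to all the potentials in Ghosh's theorem.

The hypothesis cannot be dropped.

**Theorem 3 (failure in every analytic domain).** Let $\partial\Omega$ be real analytic. For every nonzero $f\in C_c^\infty(W)$ there are admissible $q_1\neq q_2$ in $C_c^\infty(\Omega)$ with $\mathcal A_{q_1}f=\mathcal A_{q_2}f$ on all of $\partial\Omega$.

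Theorems 2 and 3 leave open the case where $\partial\Omega$ is analytic on a dense subset of $\Sigma$ but not everywhere.

Theorem 2 rests on a unique continuation principle from the boundary.

**Theorem 4.** Let $\Omega$ be $C^\infty$, and let $B$ be an open ball centred on $\partial\Omega$ such that $\Sigma=B\cap\partial\Omega$ is nowhere analytic. Let $v\in L^1(\mathbb R^n)$ be real and compactly supported, with $v=0$ in $B\setminus\Omega$ and $Pv=0$ in $B\cap\Omega$. If $v/d^a$ is smooth up to $\Sigma$ and vanishes on $\Sigma$, then $v\equiv0$.

This principle also removes the need for an exterior source. Consider solutions that vanish outside $\overline\Omega$ and for which $u/d^{a-1}$ is smooth up to $\partial\Omega$. These *large solutions* are generated by the local Dirichlet datum $(u/d^{a-1})|_{\partial\Omega}$; see [Gr, Gh].

**Corollary 5 (purely local data).** Let $\Omega$ and $\Sigma$ be as in Theorem 2. Let $u_j$ be a large solution of $(P+q_j)u_j=0$ in $\Omega$, where $q_j\in C_c^\infty(\Omega)$ and $u_1\not\equiv0$. If $u_1/d^{a-1}$ and $u_2/d^{a-1}$ have the same values and the same normal derivatives on $\Sigma$, then $q_1=q_2$.

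To prove Theorem 4, we show that a derivative of $v$ would solve a thin obstacle problem with free boundary $\partial\Omega$. Using free boundary regularity in this way goes back to Williams [Wi] for the Pompeiu problem, and to [CV, SS] for non-scattering. Theorem 3 uses a scalar Riemann–Hilbert argument followed by moment matching.

## 2. Quoted results

We use the standard interior regularity and pseudolocality of $P$. Its singular integral kernel is $c_P|x|^{-n-2a}$ with $c_P>0$. Its inverse $I$ is convolution with $c_I|x|^{2a-n}$.

**(Q1) Antilocality** [GSU, Theorem 1.2]. If $u\in H^t(\mathbb R^n)$ for some $t\in\mathbb R$, and $u=Pu=0$ on a nonempty open set, then $u\equiv0$. This applies to every compactly supported distribution.

**(Q2) The Green operator** [RS, ChS]. Let $Gg\in\widetilde H^a(\Omega)$ solve $PGg=g$ in $\Omega$. The maps $g\mapsto Gg$ and $g\mapsto Gg/d^a$ are bounded from $L^\infty(\Omega)$ to $C^{0,a}(\mathbb R^n)$ and to $C(\overline\Omega)$, respectively. The kernel of $G$ satisfies
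$$G(x,y)\asymp|x-y|^{2a-n}\min\Big\{1,\frac{d(x)^ad(y)^a}{|x-y|^{2a}}\Big\}.$$
We put $Tg=(Gg/d^a)|_{\partial\Omega}$.

**(Q3) Smoothness at the boundary** ([AR, Theorem 1.4]; the global version is in [Gr]). Let $\Omega$ be $C^\infty$ and $B$ a ball. If $v\in H^a(\mathbb R^n)\cap L^\infty$ satisfies $Pv=0$ in $B\cap\Omega$ and $v=0$ in $B\setminus\Omega$, then $v/d^a$ is smooth up to $B\cap\partial\Omega$.

**(Q4) The extension** [CS]. Let $b=1-2a$ and $\mathcal K_y^a(x)=c\,y^{2a}(|x|^2+y^2)^{-(n+2a)/2}$, normalized to have integral one. For a compactly supported distribution $v$, its extension $V(\cdot,y)=\mathcal K^a_y*v$ satisfies
$$\operatorname{div}(y^b\nabla V)=0,\qquad -y^b\partial_yV=c_a\,\mathcal K_y^{1-a}*Pv\qquad(y>0),$$
with $c_a>0$.

Two facts follow directly from the kernel. Convolution with $\mathcal K^a_y$ maps $C^{0,a}(\mathbb R^n)$ to $C^{0,a}$ of the closed half-space. If $v=0$ near $x_0$, then near $(x_0,0)$ we have $V=y^{2a}E(x,y^2)$ with $E$ smooth.

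**(Q5) Free boundary regularity.** Let $\operatorname{div}(y^b\nabla Z)=0$ in an upper half-ball, with $\nabla_xZ\in C^{0,a}$ and $y^b\partial_yZ\in C^{0,1-a}$ up to $y=0$. Suppose that on $y=0$,
$$Z\ge0,\qquad y^b\partial_yZ\le0,\qquad Z\,y^b\partial_yZ=0.$$
Let $p$ lie on the free boundary $\partial\{Z(\cdot,0)>0\}$. By [CSS, Section 6], either $p$ is *regular* (it has frequency $1+a$), or $Z(x,0)=O(|x-p|^2)$. By Koch, Rüland and Shi [KRS, Theorem 1], the free boundary is a real analytic hypersurface near every regular point.

### The Martin kernel

Fix a finite $t>n/a$. By (Q2), $G(x,y)\le Cd(x)^a|x-y|^{a-n}$, so $|Tg(p)|\le C\|g\|_{L^t}$ for $p\in\partial\Omega$. Hence there is $M_p\in L^{t'}(\Omega)$ with
$$Tg(p)=\int_\Omega M_p\,g,\qquad M_p(y)\asymp\frac{d(y)^a}{|y-p|^n}.\tag{1}$$
The two-sided bound follows from (Q2) by testing with compactly supported $g\ge0$.

Extend $M_p$ by zero. For $\psi\in C_c^\infty(\Omega)$ we have $G(P\psi|_\Omega)=\psi$, so $\int M_pP\psi=0$. Thus $PM_p=0$ in $\Omega$, and $M_p$ is smooth there.

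## 3. Solutions vanish only on null sets

**Proposition 6.** Let $u\in L^1(\mathbb R^n)$ have compact support and solve $(P+q)u=0$ in $\mathcal D'(\Omega)$, where $q\in L^\infty(\Omega)$. If $u\not\equiv0$, then $u\ne0$ almost everywhere in $\Omega$.

For $u\in H^a$ and $a\ge1/4$ this is in [GRSU]. Strong unique continuation for all $a$ was recently proved by Prasad [Pr]. We prove the version we need by the method of Taylor-subtracted Riesz potentials [JK, Se].

For $N\ge1$, define $I_N$ by subtracting from $c_I|x-y|^{2a-n}$ its Taylor polynomial in $x$ at $0$ of degree $N-1$. For compactly supported $F$ and $N-1<\gamma<N$,
$$|F|\le C|x|^{\gamma-2a}\quad\Longrightarrow\quad|I_NF|\le C'|x|^\gamma.\tag{2}$$
Indeed, on $|y|>2|x|$ the kernel is $O(|x|^N|y|^{2a-n-N})$, and on $|y|\le2|x|$ one integrates each term separately.

Put $\|F\|_\beta^2=\int|F|^2|x|^{-2\beta-n}dx$.

**Lemma 7.** There is $C_0=C_0(n,a)$ such that, for all $N\geq 1$, $\beta=N-\frac12$ and compactly supported $F$ with $\|F\|_{\beta-2a}<\infty$,
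$$\|I_NF\|_\beta\le C_0\|F\|_{\beta-2a}.$$

*Proof.* Let $Y=Y(x/|x|)$ be a spherical harmonic of degree $k$. For $2a-n<\operatorname{Re}\lambda<0$, the Fourier transform of homogeneous functions gives $I(|x|^{\lambda-2a}Y)=m_k(\lambda)|x|^\lambda Y$, where
$$m_k(\lambda)=4^{-a}\frac{\Gamma(z_1)}{\Gamma(z_1+a)}\frac{\Gamma(z_2)}{\Gamma(z_2+a)},\qquad z_1=\frac{k-\lambda}2,\quad z_2=\frac{k+n+\lambda-2a}2.$$

Let $F=F_0(|x|)Y$ with $F_0\in C_c^\infty(0,\infty)$. Mellin inversion gives $F_0(\rho)=\int\widetilde F(\lambda)\rho^{\lambda-2a}d\lambda$ along any vertical line, with $\widetilde F$ entire and rapidly decreasing in vertical strips. Hence $IF=Y\int m_k(\lambda)\widetilde F(\lambda)|x|^\lambda d\lambda$ along a line in the strip above.

Move the line to $\operatorname{Re}\lambda=\beta$. The poles $\lambda=k+2j<\beta$ contribute a polynomial of degree less than $N$. The remaining integral is $O(|x|^\beta)$, so it equals $I_NF$.

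On the new line, $z_1$ and $z_2$ have distance at least $1/4$ from the poles of $\Gamma$. On that set $\Gamma(z)/\Gamma(z+a)$ is bounded, by Stirling's formula and the reflection formula. So $|m_k|\le C_0$ uniformly in $k$ and $N$. Plancherel's theorem and orthogonality prove the estimate for finite sums of such $F$.

Approximate a general $F$ in $\|\cdot\|_{\beta-2a}$ by such sums, supported in a fixed ball. The subtracted coefficients converge by Cauchy–Schwarz, and the potentials converge in $L^1_{\rm loc}$. Fatou's lemma finishes the proof. ∎

*Proof of Proposition 6.* For a ball $B\Subset\Omega$ put $F=1_Bqu$. The function
$$H=u+IF=I(Pu+F)$$
is real analytic in $B$, because $Pu+F$ vanishes there. Repeated use of Young's inequality on shrinking balls shows that $u$ is locally bounded, and then continuous, in $\Omega$.

Suppose that $0\in\Omega$ is a density point of $\{u=0\}$. Take $B=B_r(0)\Subset\Omega$ with $C_0\|q\|_\infty r^{2a}\le\frac12$.

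We first show that $u$ vanishes to infinite order at $0$. Suppose $u=O(|x|^{\gamma_0})$ with $\gamma_0\ge0$, and choose a noninteger $\gamma\in(\gamma_0+a,\gamma_0+2a)$. By (2), $u=Q+O(|x|^\gamma)$ for a polynomial $Q$ of degree less than $\gamma$. If $Q\ne0$, its lowest homogeneous part forces $u\neq0$ in a truncated open cone with vertex $0$, contradicting density. So $u=O(|x|^\gamma)$, and we iterate.

Consequently $u=R_N-I_NF$ in $B$, where $R_N$ is the Taylor remainder of $H$ of order $N$. Since $H$ is bounded in $B$ and analytic at $0$, we have $|R_N|\le C_1^{N+1}|x|^N$ in $B$. Lemma 7 gives
$$\|1_Bu\|_\beta\le CC_1^N+\tfrac12\|1_Bu\|_\beta .$$
The left side is finite, so $\|u\|_{L^2(B_\rho)}\le2CC_1^N\rho^{N+(n-1)/2}$ for $\rho<r$. Letting $N\to\infty$ gives $u=0$ near $0$. Then $Pu=0$ near $0$ too, and (Q1) gives $u\equiv0$. ∎

## 4. Proof of Theorem 1

Let $q$ be admissible. By (Q2), $G$ is compact on $L^t(\Omega)$ and on $L^\infty(\Omega)$. If $g+qGg=0$, then $Gg=0$ by admissibility, so $g=0$. Hence $1+qG$ is invertible on both spaces, and
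$$u_{q,f}=f-G(1+qG)^{-1}(Pf|_\Omega).$$
In particular $u_{q,f}$ is bounded and $\mathcal A_qf$ is continuous.

We now argue by duality, as in [Gh, HL]. For $p\in\partial\Omega$ define $m\in L^{t'}(\Omega)$, extended by zero, by
$$\int mF=\int M_p\,(1+qG)^{-1}F,\qquad F\in L^t(\Omega).\tag{3}$$
Then $m\not\equiv0$ by (1), and $\mathcal A_qf(p)=-\langle Pm,f\rangle$.

For $\psi\in C_c^\infty(\Omega)$ we have $(1+qG)P\psi=(P+q)\psi$ in $\Omega$. Hence $\int m(P+q)\psi=\int M_pP\psi=0$, that is, $(P+q)m=0$ in $\Omega$. By Proposition 6, $m\neq0$ almost everywhere in $\Omega$.

Let $m_j$ correspond to $(\Omega_j,p_j,q_j)$. The hypothesis says that $P(m_1-m_2)=0$ in $W$. Also $m_1-m_2=0$ in $W$, so $m_1=m_2$ by (Q1).

Therefore $\Omega_1$ and $\Omega_2$ agree up to a null set. Being $C^{1,1}$ domains, they are equal. Subtracting the equations gives $(q_1-q_2)m_1=0$, so $q_1=q_2$. Now (3) gives $M_{p_1}=M_{p_2}$, and (1) gives $p_1=p_2$. ∎

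## 5. Nowhere analytic boundaries

### Proof of Theorem 4

Write $v=d^aw$ in $\Omega$ near $\Sigma$, and put $w_k=\partial_\nu^kw|_\Sigma$. By assumption $w_0=0$.

**Step 1: every $w_k$ vanishes on $\Sigma$.** Otherwise, let $k\ge1$ be the least index with $w_k\not\equiv0$, and choose $p\in\Sigma$ with $w_k(p)\neq0$. Rotate so that $\nu(p)=e_n$.

Near $p$ we have $v=d_+^{a+k}\widetilde w$, with $\widetilde w$ smooth and $\widetilde w(p)\ne0$. For a suitable sign, the compactly supported distribution $z=\pm\partial_n^{k-1}v$ therefore satisfies
$$z=d_+^{1+a}\zeta\ \text{ near }p,\qquad \zeta\in C^\infty,\quad\zeta(p)>0.\tag{4}$$
Since $P$ commutes with derivatives, $Pz=0$ in $B\cap\Omega$. By (4), $z\ge0$ and $\partial_nz\ge c\,d_+^a$ near $p$, with $c>0$.

Split $z=z_1+z_2$, where $z_1\in C_c^{1,a}(\mathbb R^n)$ and $z_2=0$ near $p$. Then $Pz_1\in C^{0,1-a}(\mathbb R^n)$ by [Si, Proposition 2.6], and $Pz_2$ is smooth near $p$. So near $p$ the function $Pz$ is continuous and vanishes on $\overline\Omega$.

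We claim that $Pz>0$ outside $\overline\Omega$ near $p$. For such $x$,
$$\partial_nPz(x)=-c_P\int\frac{\partial_nz_1(y)}{|x-y|^{n+2a}}\,dy+O(1)\le-c'|d(x)|^{-a}+C.$$
To see the inequality, note that the integrand is nonnegative in a fixed neighbourhood of $p$ and that the rest of the integral is bounded. Moreover there is a ball in $\Omega$, of radius comparable to $|d(x)|$, on which both $d(y)$ and $|x-y|$ are comparable to $|d(x)|$.

Hence $\partial_nPz<0$ at exterior points close to $p$. Moving from such a point in the direction $e_n$, we reach $\partial\Omega$ near $p$, where $Pz=0$. This proves the claim.

Let $Z$ be the extension of $z$. By (Q4), applied to $z_1$ and $z_2$ separately, $Z$ has the regularity required in (Q5) near $(p,0)$. We have verified the three boundary conditions, and the free boundary of $Z$ near $p$ is $\partial\Omega$. By (4), $z(p+se_n)\ge cs^{1+a}$ for small $s>0$, so $p$ is a regular point. By (Q5), $\partial\Omega$ is analytic near $p$. This is a contradiction.

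**Step 2: the extension of $v$ is flat.** By Step 1, $v\in C^\infty(B)$. Hence $h=Pv\in C^\infty(B)$. Since $v=0$ in $B\setminus\Omega$ and $h=0$ in $B\cap\overline\Omega$,
$$hv=0,\qquad h\nabla v=0\qquad\text{in }B.\tag{5}$$
Both $v$ and $h$ vanish to infinite order at the centre of $B$, which we take to be $0$.

Let $V$ be the extension of $v$. By (Q4), all the functions $\partial_x^\alpha V$ and $y^b\partial_y\partial_x^\alpha V$ are continuous up to $B\times\{0\}$. Integrating the equation twice in $y$ gives
$$V(x,y)=v(x)-\frac{c_a}{2a}y^{2a}h(x)-\int_0^y\tau^{-b}\int_0^\tau s^b\Delta_xV(x,s)\,ds\,d\tau .$$
The same identity holds after applying $\partial_x^\alpha$. So if all $\partial_x^\alpha V$ are $O(|(x,y)|^N)$, then all are $O(|(x,y)|^{N+2})$. Hence $V$ vanishes to infinite order at the origin.

**Step 3: frequency monotonicity.** We follow [CS, Section 6]. On small upper half-spheres and half-balls put
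$$H(r)=\int_{S_r^+}y^bV^2,\qquad D(r)=\int_{B_r^+}y^b|\nabla V|^2.$$
Multiply the equation by $V$ and by $(x,y)\cdot\nabla V$, and integrate over $B_r^+\cap\{y>\varepsilon\}$. The terms on $y=\varepsilon$ involve
$$V\,y^bV_y,\qquad (x\cdot\nabla_xV)\,y^bV_y,\qquad y^{1-b}(y^bV_y)^2,\qquad y^{1+b}|\nabla_xV|^2.$$
They tend to zero by (5) and because $|b|<1$. This gives the first two identities below, and the third follows by differentiating $H$:
$$D=\int_{S_r^+}y^bVV_r,\qquad D'=\frac{n+b-1}rD+2\int_{S_r^+}y^bV_r^2,\qquad H'=\frac{n+b}rH+2D.$$

Suppose $H>0$ for all small $r$. By Cauchy–Schwarz, $rD/H$ is nondecreasing. Then $rH'/H$ is bounded as $r\to0$, so $H(r)\ge cr^C$. This contradicts Step 2.

Hence $H(r)=0$ for some small $r$. Then $D(r)=0$, so $V=0$ in $B_r^+$. Thus $v=Pv=0$ near $0$, and (Q1) gives $v\equiv0$. ∎

### Proofs of Theorem 2 and Corollary 5

For Theorem 2, put $u_j=u_{q_j,f_j}$ and $v=u_1-u_2$. Choose a ball $B$ centred on $\Sigma$ such that $B\cap\partial\Omega\subset\Sigma$, $B\cap W=\emptyset$, and $q_1=q_2=0$ in $B\cap\Omega$. By (Q3), $v$ satisfies the hypotheses of Theorem 4. So $u_1=u_2$ in $\mathbb R^n$.

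This gives $f_1=f_2$ and $(q_1-q_2)u_1=0$ in $\Omega$. Since $f_1\ne0$, Proposition 6 gives $q_1=q_2$.

For Corollary 5, the smooth function $(u_1-u_2)/d^{a-1}$ vanishes to second order on $\Sigma$. So $(u_1-u_2)/d^a$ is smooth up to $\Sigma$ and vanishes there. Theorem 4 and Proposition 6 apply as before. ∎

## 6. Analytic boundaries

In this section $\partial\Omega$ is real analytic. The main step is the following result. Ghosh [Gh, Appendix] found such sources when $\Omega$ is a ball.

**Proposition 8.** There is a nonzero real $g\in C_c^\infty(\Omega)$ with $Tg=0$ on $\partial\Omega$.

Near $\partial\Omega$ we use the analytic coordinates $x=\omega+s\nu(\omega)$, with $\omega\in\partial\Omega$, $s=d(x)$ and $dx=J\,dS(\omega)\,ds$. A family of functions is *uniformly analytic* near a compact set if its members extend holomorphically to a common complex neighbourhood, with a common bound. Write $L^1_*=L^1(\mathbb R^n,(1+|x|)^{-n-2a}dx)$.

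Let $(\varphi_j)_{j\ge0}$ be a real orthonormal basis of $L^2(\partial\Omega)$ with $-\Delta_{\partial\Omega}\varphi_j=\lambda_j^2\varphi_j$ and $\lambda_j\geq0$. We use three standard facts.

- **(E1)** The family $e^{-\lambda_j}\varphi_j$ is uniformly analytic. This follows from interior analytic estimates for the harmonic functions $e^{\lambda_j(s-1)}\varphi_j$ on $\partial\Omega\times(-1,1)$.
- **(E2)** For $\psi$ in a uniformly analytic family, $|\langle\psi,\varphi_j\rangle|\le Ce^{-\sigma\lambda_j}$ with fixed $C,\sigma>0$. This follows from $\|\Delta_{\partial\Omega}^k\psi\|_{L^2}\le C^{k+1}(2k)!$.
- **(E3)** $\sum_je^{-\sigma\lambda_j}\|\varphi_j\|_{C^l}<\infty$ for all $\sigma>0$ and all $l$, by Weyl's law and elliptic estimates.

### 6.1. Two analyticity lemmas

**Lemma 9.** Let a family of functions $\Psi$ be bounded in $L^1_*$, bounded in $C^\infty$ on a fixed neighbourhood of $\overline\Omega$, and uniformly analytic near $\partial\Omega$. Then the family $P\Psi$ is bounded in $C^\infty(\overline\Omega)$ and uniformly analytic near $\partial\Omega$.

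*Proof.* The smooth bounds are ordinary pseudolocality. For $x$ near $x_0\in\partial\Omega$ and a small fixed $\rho$,
$$P\Psi(x)=\frac{c_P}2\int_{|y|<\rho}\frac{2\Psi(x)-\Psi(x+y)-\Psi(x-y)}{|y|^{n+2a}}dy+C_\rho\Psi(x)-c_P\int_{|x-y|>\rho}\frac{\Psi(y)\,dy}{|x-y|^{n+2a}}.$$
The first two terms extend holomorphically in $x$, with uniform bounds. So does the part of the last integral over the fixed set $|y-x_0|>2\rho$.

Parametrize the remaining shell by the segments
$$y=(1-s)(x+\rho\theta)+s(x_0+2\rho\theta),\qquad (s,\theta)\in[0,1]\times S^{n-1}.$$
This gives an integral over a fixed set, whose integrand is bounded and holomorphic in $x$. ∎

Let $\kappa(z)=z^{2a-1}$ if $a\ne\frac12$, and $\kappa(z)=\log z$ if $a=\frac12$, with principal branches.

**Lemma 10.** For $\varphi$ in a uniformly analytic family on $\partial\Omega$, put
$$L_s(x)=c_I\int_{\partial\Omega}|x-\omega-s\nu(\omega)|^{2a-n}\varphi(\omega)\,dS(\omega).$$
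There are families $A_0,A_1$, uniformly analytic in $(x,s)$ near $\partial\Omega\times\{0\}$, such that there
$$L_s(x)=\kappa(|s-d(x)|)A_1(x,s)+A_0(x,s)\qquad(s\ne d(x)).\tag{6}$$

*Proof.* The function $\kappa(|s|)$ is not meromorphic at $0$, so a decomposition (6) is unique. It therefore suffices to work near one point $(x,s)=(\omega_0,0)$.

The function $\omega\mapsto|x-\omega-s\nu(\omega)|^2$ has a unique nondegenerate minimum, with value $\tau=(s-d(x))^2$. The analytic Morse lemma with parameters gives coordinates $\xi\in\mathbb R^{n-1}$, depending analytically on $(x,s)$, in which this function is $\tau+|\xi|^2$.

Fix a small $\rho$ and put $R=\rho^2$. The integral over the complement of $\{|\xi|<\rho\}$ is uniformly analytic in $(x,s)$. Indeed, the kernel is nonsingular there, and the moving boundary is handled by the shell parametrization in Lemma 9.

On $|\xi|<\rho$, take spherical averages of the analytic density. For $\rho$ small enough, this part of the integral becomes
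$$\int_0^R(\tau+t)^{a-n/2}\,t^{(n-3)/2}\sum_{l\ge0}c_l(x,s)t^l\,dt,$$
where the $c_l$ are holomorphic on a fixed neighbourhood and $|c_l|\le C(4R)^{-l}$.

By scaling, the integral over $(0,2\tau)$ is $\tau^{a-1/2}$ times a uniformly analytic function of $(x,s,\tau)$. On $(2\tau,R)$, expand the first factor in powers of $\tau/t$. With $e_{il}=a-\frac12+l-i$, this gives
$$\sum_{i,l\ge0}\binom{a-n/2}{i}c_l\,\frac{\tau^iR^{e_{il}}-2^{e_{il}}\tau^{a-1/2+l}}{e_{il}}.$$
If $e_{il}=0$, which happens only for $a=\frac12$, the fraction is replaced by $\tau^i(\log(R/2)-\log\tau)$.

The nonzero $|e_{il}|$ are bounded below, and the binomial coefficients grow at most polynomially. So the resulting power series in $\tau$ converge uniformly for complex $|\tau|\le R/4$. Substituting $\tau=(s-d(x))^2$ proves (6). ∎

### 6.2. Expansion of the Martin kernel

**Lemma 11.** There are $r>0$ and real functions $\Phi_{jk}$ ($j,k\ge0$), bounded in $C^\infty(\overline\Omega)$ and uniformly analytic near $\partial\Omega$, such that for all $p\in\partial\Omega$ and $0<s<r$,
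$$\int_{\partial\Omega}M_p(\omega+s\nu(\omega))\varphi_j(\omega)\,dS=e^{\lambda_j}s^{a-1}\sum_{k\ge0}(s/r)^k\,T\Phi_{jk}(p).\tag{7}$$

*Proof.* Apply Lemma 10 to $\varphi=e^{-\lambda_j}\varphi_j$, using (E1). Choose $r_0$ so small that (6) holds for $|d|,|s|\le r_0$, and that $A_0,A_1$ are holomorphic and bounded near the set of such $x$ and complex $|s|\le r_0$. Put $r=r_0/20$.

*The pairing.* The distribution $h=PM_p$ vanishes in $\Omega$. Outside $\overline\Omega$ it is smooth and $O(|d|^{-n-2a})$. So $\langle h,\Psi\rangle$ is defined for every $\Psi\in L^1_*$ that is smooth near $\partial\Omega$, and it depends only on $\Psi$ near $\mathbb R^n\setminus\Omega$. If $\Psi$ is smooth near $\overline\Omega$, then
$$\langle h,\Psi\rangle=\int M_pP\Psi=T(P\Psi|_\Omega)(p).\tag{8}$$

The function $L_s$ is the Riesz potential of a measure on $\{d=s\}$. Applying (8) to its mollifications gives, for $0<|s|<r_0$,
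$$\langle h,L_s\rangle=m(s):=\int_{\partial\Omega}M_p(\omega+s\nu(\omega))\varphi(\omega)\,dS.$$
Here $m(s)=0$ for $s<0$. For $s>0$, (1) gives $|m(s)|\le Cs^{a-1}$.

*Continuation to a slit disc.* For $z$ in $\mathbb D=\{|z|<2r\}\setminus(-\infty,0]$, define
$$\Psi_z(x)=\begin{cases}L_z(x),&d(x)<-r_0/2,\\ \kappa(z-d(x))A_1(x,z)+A_0(x,z),&-r_0<d(x)<|z|.\end{cases}$$
In the first line, the squared distance in the kernel is replaced by $|x-\omega|^2-2z(x-\omega)\cdot\nu+z^2$. This differs from $|x-\omega|^2$ by at most $\frac12|x-\omega|^2$, so $L_z(x)$ is holomorphic in $|z|<2r$. The two lines agree on their overlap by (6) and analytic continuation.

Thus $F(z)=\langle h,\Psi_z\rangle$ is holomorphic in $\mathbb D$, and $F(s)=m(s)$ for $s>0$.

*The jump across the slit.* Let $s<0$. As $z\to s\pm i0$, the functions $\Psi_z$ converge in $C^\infty$ near $\partial\Omega$. They also converge in $L^1_*$ on $\mathbb R^n\setminus\Omega$, because $2a-1>-1$. So $F$ has continuous boundary values $F_\pm(s)$.

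Put $\gamma=2a-1$ and $\alpha=e^{-i\pi\gamma/2}/(2\cos(\pi\gamma/2))$. For every real $\tau\neq0$, including in the logarithmic case,
$$\alpha\,\kappa(\tau+i0)+\bar\alpha\,\kappa(\tau-i0)=\kappa(|\tau|),\qquad\alpha+\bar\alpha=1.$$
Hence $\alpha F_+(s)+\bar\alpha F_-(s)=\langle h,L_s\rangle=0$, that is, $F_+=e^{2\pi ia}F_-$. So $z^{1-a}F(z)$ has no jump. By Morera's theorem it is holomorphic in $0<|z|<2r$.

*The singularity at $0$.* Split $\langle h,\Psi_z\rangle$ with a cutoff supported in $|d|\le|z|/2$ and equal to one on $|d|\le|z|/4$. Since $h$ has finite order and is $O(|d|^{-n-2a})$ outside $\overline\Omega$, we get $|F(z)|\le C|z|^{-C}$. So $z^{1-a}F$ is meromorphic at $0$. It is bounded as $z\to0$ along the positive axis, so it is holomorphic at $0$.

*The coefficients.* Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,r/4]$ and to $0$ on $[r/2,\infty)$. For $|z|=r$, $z\ne-r$, formula (8) gives
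$$z^{1-a}F(z)=T\Phi^z_j(p),\qquad\Phi_j^z=z^{1-a}P\big(\chi_0(d)\Psi_z\big)\big|_\Omega .$$
These functions do not depend on $p$. Since $|z-d|\ge r/2$ for $|d|\le r/2$, Lemma 9 applies to the family $\chi_0(d)\Psi_z$, indexed by $j$ and $z$. Cauchy's formula now gives (7) with
$$\Phi_{jk}=\operatorname{Re}\frac1{2\pi}\int_{-\pi}^\pi\Phi_j^{re^{i\theta}}e^{-ik\theta}\,d\theta.\qquad∎$$

### 6.3. Proof of Proposition 8

Write $\iota$ for an index pair $(j,k)$. We will show that all the functions $T\Phi_\iota$ are produced by smooth sources supported in one compact subset of $\Omega$.

Choose $\delta\le r/4$ so small that the functions $\omega\mapsto(J\Phi_\iota)(\omega+s\nu(\omega))$, for all $\iota$ and $0\le s\le\delta$, are uniformly analytic. For $c\in L^\infty(0,\delta)$, let $[c]_j$ be the function on $\Omega$ equal to $J^{-1}c(s)\varphi_j(\omega)$ for $d<\delta$, and to zero elsewhere. By (1) and (7),
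$$T[c]_j=e^{\lambda_j}\sum_k\mu_k(c)\,T\Phi_{jk},\qquad\mu_k(c)=\int_0^\delta c(s)s^{a-1}(s/r)^kds.\tag{9}$$
Note that $|\mu_k(c)|\le C4^{-k}\|c\|_\infty$.

Let $\chi\in C_c^\infty([0,\delta))$ equal one on $[0,\delta/2]$. By (E2) and (E3) there is a uniformly convergent expansion
$$\chi(d)\Phi_\iota=\sum_j[c_{\iota j}]_j,\qquad\|c_{\iota j}\|_\infty\le Ce^{-\sigma\lambda_j},$$
with $C,\sigma$ independent of $\iota$. Put $\eta=\min\{\log2,\sigma/4\}$.

**Moment matching.** *There is $\varepsilon\in(0,\delta/4)$ with the following property. For each integer $K\ge0$ and each $c\in L^\infty(0,\delta)$ there is $\tilde c\in C_c^\infty(\varepsilon,\delta)$ with*
$$\mu_k(\tilde c)=\mu_k(c)\quad(k\le K),\qquad\|\tilde c\|_{C^l}\le C_le^{\eta K}\|c\|_\infty\quad(l\ge0).\tag{10}$$

To prove this, use the inequalities of Markov and Nikolskii together with Chebyshev's bound for a polynomial outside an interval. They show that, for $\varepsilon$ small enough, every polynomial $Q$ of degree at most $K$ satisfies
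$$\|Q\|_{C^l[0,\delta]}\le C_le^{\eta K/2}\|Q\|_{L^2(2\varepsilon,\delta-2\varepsilon)}.\tag{11}$$
Fix $\theta\in C_c^\infty(\varepsilon,\delta)$ with $\theta\ge0$ and $\theta=1$ on $[2\varepsilon,\delta-2\varepsilon]$. Let $Q$ be the polynomial of degree at most $K$ such that
$$\int\theta\, QR\,ds=\int c\,s^{a-1}R\,ds$$
for all polynomials $R$ of degree at most $K$. Taking $R=Q$ and using (11) gives $\|Q\|_{L^2(\theta ds)}\le Ce^{\eta K/2}\|c\|_\infty$. By (11) again, $\tilde c=s^{1-a}\theta Q$ satisfies (10).

**Moving the sources inward.** Apply (10) to $c_{\iota j}$ with $K=K_j:=K_*+\lceil2\lambda_j\rceil$, where $K_*$ is a large integer chosen below. Define
$$g_\iota=(1-\chi(d))\Phi_\iota+\sum_j[\tilde c_{\iota j}]_j.$$
We have $\|\tilde c_{\iota j}\|_{C^l}\le C_le^{\eta K_*}e^{-\sigma\lambda_j/2}$. By (E3), the $g_\iota$ form a bounded family in $C^\infty(\overline\Omega)$. They are supported in $\{d\ge\varepsilon\}$.

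By (9),
$$T\Phi_\iota=Tg_\iota+\sum_{\iota'}S_{\iota\iota'}T\Phi_{\iota'},\qquad S_{\iota,(j,k)}=e^{\lambda_j}\mu_k(c_{\iota j}-\tilde c_{\iota j}).\tag{12}$$
The entries with $k\le K_j$ vanish. Therefore
$$\sum_{\iota'}|S_{\iota\iota'}|\le C\sum_je^{\lambda_j}4^{-K_j}e^{\eta K_j}e^{-\sigma\lambda_j}\le C2^{-K_*}\sum_je^{-\sigma\lambda_j},$$
with $C$ independent of $\iota$ and $K_*$. Choose $K_*$ so that this is at most $\frac12$.

Then $\tilde g_\iota=\sum_{N\ge0}(S^Ng)_\iota$ converges in every $C^l$, uniformly in $\iota$. The $\tilde g_\iota$ form a bounded family of smooth functions supported in $\{d\ge\varepsilon\}$. Iterating (12) gives $T\Phi_\iota=T\tilde g_\iota$.

Finally, take a nonzero real $c\in C_c^\infty(0,\varepsilon)$ and put
$$g=[c]_0-e^{\lambda_0}\sum_k\mu_k(c)\,\tilde g_{(0,k)}\in C_c^\infty(\Omega).$$
By (9), $Tg=0$. On $\{0<d<\varepsilon\}$ we have $g=[c]_0\not\equiv0$. ∎

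### 6.4. Proof of Theorem 3

Let $u_0=u_{0,f}$. In $\Omega$ we have $u_0=-G(Pf|_\Omega)$ and $|u_0|\le Cd^a$. By (Q1), $u_0\not\equiv0$ in $\Omega$. So we can choose $0\le\phi\in C_c^\infty(\Omega)$ with $\int\phi u_0\ne0$. By (Q2), $G\phi\ge cd^a$.

Take $g$ from Proposition 8. For large $L$, the functions
$$u_L^\pm=u_0+G(L\phi\pm g)$$
are smooth and positive in $\Omega$. They equal $f$ outside $\Omega$, and they solve $(P+q_L^\pm)u_L^\pm=0$ in $\Omega$ with
$$q_L^\pm=-\frac{L\phi\pm g}{u_L^\pm}\in C_c^\infty(\Omega).$$
Since $Tg=0$, they have the same boundary response.

We check that $q_L^\pm$ is admissible for large $L$. Otherwise, for one sign and a sequence $L\to\infty$, there are functions $w_L=-G(q^\pm_Lw_L)$ with $\|w_L\|_{L^2}=1$. Testing the equation $(P+q^\pm_L)(u^\pm_L-f)=-Pf$ with $w_L$ gives $\int w_LPf=0$.

Now $q_L^\pm\to-\phi/G\phi$ uniformly, and $G$ is compact on $L^2$. So a subsequence of $w_L$ converges in $L^2$ to some $w\ne0$ with
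$$w=G(\phi w/G\phi),\qquad\int wPf=0.$$
By (Q2) and iteration of Young's inequality, $w$ is bounded and continuous.

Let $\tau=\max_{\operatorname{supp}\phi}w/G\phi$. Then
$$\tau G\phi-w=G\big(\phi\,(\tau-w/G\phi)\big)$$
is the Green potential of a nonnegative function, and it vanishes at a point of $\Omega$. Since the Green kernel is positive, $w=\tau G\phi$, and $\tau\ne0$. Hence
$$0=\int G\phi\,Pf=-\int\phi u_0,$$
contradicting the choice of $\phi$.

So both potentials are admissible for large $L$. They are different, because $u_L^+\neq u_L^-$ and an admissible potential has only one solution with exterior value $f$. ∎
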